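\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Qbar{\overline{\mathbb Q}}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Gal}{Gal}

\title[Short Proofs for Dynamical GCD Problems]{Short Proofs of the Theorems of Yang and Zhong on Dynamical GCD Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Zhong \cite{YZ26} classified the complex M\"obius transformations $f,g$ and rational functions $c_1,c_2$ for which the equations $f^m=c_1$ and $g^n=c_2$ have infinitely many common solutions as $m$ and $n$ vary. We derive all cases of this classification from one lemma, whose only Diophantine input is the two-variable unit equation. One clause of the original statement is false. We correct it and determine exactly when it holds as printed. The two finiteness theorems of \cite{YZ26} for $c_1=c_2$ then follow from a brief count of zeros and poles.

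We also shorten the proof of their theorem that, for polynomials $f,g,c$, the integers $n$ for which $f^n(x)=g^n(x)=c(x)$ is solvable form a finite union of arithmetic progressions. Its number-theoretic part becomes a compactness argument on $\Z_p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}

Bugeaud, Corvaja and Zannier \cite{BCZ03} showed that $\gcd(a^n-1,b^n-1)$ grows subexponentially for multiplicatively independent integers $a,b\ge2$. Ailon and Rudnick \cite{AR04} bounded its degree when $a$ and $b$ are multiplicatively independent non-constant complex polynomials. Answering a question of Ostafe, Hsia and Tucker \cite{HT17} replaced powers by iterates, with the following notion of independence.

\begin{defn}
Rational functions $f$ and $g$ are \emph{compositionally independent} if distinct words in $f$ and $g$ give distinct functions under composition.
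\end{defn}

Throughout, exponents on the maps $f,g,h,f_0,g_0,\phi$ denote iteration, and all other exponents denote powers. An \emph{iterate} of $f$ is a map $f^n$ with $n\in\N^+$.

Hsia and Tucker proved finiteness theorems for the common zeros of $f^m-c$ and $g^n-c$ when $f$ and $g$ are compositionally independent polynomials. Noytaptim and Zhong \cite{NZ25} treated rational functions. Both papers require $m=n$ when $f$ and $g$ have degree one. Yang and Zhong \cite{YZ26} then found a classification in degree one that allows $m\neq n$ and two different targets. Our aim is to give simpler proofs of this classification over $\C$, of its two applications, and of their theorem of Dynamical Mordell--Lang type for polynomials.

\subsection{A Uniform Treatment of the Automorphism Case}

\begin{question}[{\cite[Question 1.3]{YZ26}}, over $\C$]\label{qu}
Given automorphisms $f,g$ of $\P^1$, for which $c_1,c_2\in\C(x)$ do infinitely many $\lambda\in\C$ satisfy
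\begin{equation}\label{eq:system}
f^m(\lambda)=c_1(\lambda),\qquad g^n(\lambda)=c_2(\lambda)
\end{equation}
for some $m,n\in\N^+$?
\end{question}

In a suitable coordinate, an automorphism is a scaling or a translation. We use a separate coordinate for each map, so that one statement covers \cite[Theorems 1.4 and 1.5]{YZ26}. As in those theorems, the case of two parabolic maps is left aside.

\begin{thm}\label{thm:class}
Let $f,g,u,v$ be automorphisms of $\P^1_\C$. Let $c_1,c_2\in\C(x)$, where $c_1$ is not an iterate of $f$ and $c_2$ is not an iterate of $g$. Suppose that infinitely many $\lambda\in\C$ satisfy \eqref{eq:system} for some $m,n\in\N^+$.
\begin{enumerate}
\item If $u\circ f=\alpha u$ and $v\circ g=\delta v$, then
\[
u\circ c_1=\mu F^p u,\qquad v\circ c_2=F^q v
\]
for a non-constant $F\in\C(x)$, coprime non-zero integers $p,q$, and $\mu\in\C^*$. Moreover, $\mu^q=\alpha^{mq}/\delta^{np}$ for infinitely many $(m,n)\in(\N^+)^2$.
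\item If $u\circ f=\alpha u$ and $v\circ g=v+1$, then $\alpha$ or $1/\alpha$ is an algebraic integer, and
\[
u\circ c_1=F^d u,\qquad v\circ c_2=v+B(F)
\]
for a non-constant $F\in\C(x)$, an integer $d\ne0$, and a non-constant $B\in\Qbar[t,t^{-1}]$. If $\alpha$ is not an algebraic unit, one can take $B\in\Qbar[t]$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:coord}
The explicit formulas of \cite{YZ26} result from the following coordinates, with $f$ and $g$ interchanged for their Theorem 1.5(2):
\[
\begin{array}{l|l|l}
\text{map}&\text{coordinate}&\text{action}\\ \hline
\alpha x+\beta\quad(\alpha\neq1)& x-\beta/(1-\alpha)&\text{multiplication by }\alpha\\
x/(\gamma x+\delta)\quad(\delta\ne1)&1/x-\gamma/(1-\delta)&\text{multiplication by }\delta\\
x+\gamma\quad(\gamma\ne0)&x/\gamma&\text{addition of }1
\end{array}
\]
For instance, the second row turns $v\circ c_2=F^qv$ into
\[
c_2=\frac{x}{F^q\,(1-\gamma x/(1-\delta))+\gamma x/(1-\delta)}.
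\]
The last factor $x$ is missing from the statement of \cite[Theorem 1.5(1)]{YZ26}, but appears in its proof.
\end{rmk}

There is one substantive difference. In \cite{YZ26} it is asserted that $B$ can always be taken to be a polynomial, and this is false.

\begin{example}\label{ex}
Take $\alpha=2+\sqrt3$ and
\[
f=\alpha x,\qquad g=x+1,\qquad c_1=x^2,\qquad c_2=2x+1/x.
\]
For every $m\in\N^+$, the number $n=\alpha^m+\alpha^{-m}$ is a positive integer, and $\lambda=\alpha^m$ solves \eqref{eq:system}. With $u=v=x$, the conclusion reads $F^d=x$ and $B(F)=x+1/x$. This forces $F=x^{\pm1}$ and $B(t)=t+1/t$.
\end{example}

The next proposition recovers the printed assertion for every $\alpha$ for which it is true. It is not needed elsewhere.

\begin{prop}\label{prop:sharp}
Fix $\alpha\in\C^*$. One can take $B\in\Qbar[t]$ in every instance of Theorem~\ref{thm:class}(2) if and only if no power of $\alpha$ is an irrational unit of a real quadratic field.
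\end{prop}

We keep the first step of \cite{YZ26}, which turns solutions of \eqref{eq:system} into points $(\alpha^m,\delta^n)$ or $(\alpha^m,n)$ on a rational curve. Their proof then runs through six propositions. It uses the Mordell--Lang theorem, a theorem of Zannier, a theorem of Corvaja and Zannier, and a specialization argument for transcendental $\alpha$. We replace these by Lemma~\ref{lem:two}, which is the classical reduction of Siegel's theorem in genus zero to the unit equation. Siegel's theorem and unit equations already play a part, among other tools, in \cite{HT17,NZ25}.

\subsubsection{Applications to a single target}
The first application removes the degree restriction from \cite[Theorem 1]{HT17}.

\begin{thm}[{\cite[Theorem 1.9]{YZ26}}]\label{thm:poly}
Let $f,g\in\C[x]$ be compositionally independent, and let $c\in\C[x]$ be an iterate of neither. Then only finitely many $\lambda\in\C$ satisfy $f^m(\lambda)=g^n(\lambda)=c(\lambda)$ for some $m,n\in\N^+$.
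\end{thm}

The second is the theorem of Noytaptim and Zhong on automorphisms.

\begin{thm}[{\cite[Theorem 1.3]{NZ25}, \cite[Theorem 1.10]{YZ26}}]\label{thm:aut}
Let $f,g$ be compositionally independent automorphisms of $\P^1_\C$, and let $c\in\C(x)$. Suppose that infinitely many $\lambda\in\C$ satisfy $f^n(\lambda)=g^n(\lambda)=c(\lambda)$ for some $n\in\N^+$. Then $(f,g)$ is conjugate to one of the following pairs:
\begin{enumerate}
\item $(\alpha x+\beta,\ x/(\gamma x+\delta))$, where $\alpha,\beta,\gamma,\delta\in\C^*$ and $\alpha/\delta$ or $\alpha\delta$ is a root of unity;
\item $(\alpha x+\beta,\ \delta x+\gamma)$, where $\alpha,\delta\in\C^*$ are not roots of unity, $(\beta,\gamma)\ne(0,0)$, and either $\alpha/\delta$ is a root of unity different from $1$, or one of $\alpha^2/\delta$, $\alpha/\delta^2$ is a root of unity.
\end{enumerate}
\end{thm}

The earlier proofs of Theorem~\ref{thm:aut} need long case analyses, of Puiseux expansions in \cite{NZ25} and of polynomial identities in \cite{YZ26}. Here Lemma~\ref{lem:exp} does this work by locating the zeros and poles of $F$.

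\subsection{Connection to the Dynamical Mordell--Lang Conjecture}

Xie asked for a description of the times at which the orbit of one subvariety meets another; see \cite[Question 1.11]{YZ26}. The following theorem settles a special case. A single point counts as an arithmetic progression.

\begin{thm}[{\cite[Theorem 1.14]{YZ26}}]\label{thm:dml}
Let $f,g,c\in\C[x]$, with $f$ and $g$ non-constant. Then
\[
E=\{n\in\N: f^n(\lambda)=g^n(\lambda)=c(\lambda)\text{ for some }\lambda\in\C\}
\]
is a finite union of arithmetic progressions.
\end{thm}

Zhang \cite{Zh26} has since proved a version with two exponents, whose proof uses a special case of Theorem~\ref{thm:dml} and the techniques of \cite{YZ26}. We follow the overall plan of \cite{YZ26} and quote the same kind of rigidity theorems from polynomial dynamics. The main saving is in the next statement, which for $r=s$ is \cite[Proposition 1.15]{YZ26}. Allowing $r\neq s$ also removes the need for a separate $2$-adic argument for Chebyshev polynomials.

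\begin{prop}\label{prop:gcd}
Let $\mathcal O$ be the ring of integers of a number field, and let $\mathfrak k\subseteq\mathcal O$ be an ideal. Let $a,b,d,e,r,s\in\mathcal O$, where $r$ and $s$ are both zero or both non-zero. Then
\[
\{n\in\N: b(d^n-r)-a(e^n-s)\in\mathfrak k\,(d^n-r,\ e^n-s)\}
\]
is a finite union of arithmetic progressions.
\end{prop}

\subsection{Outline of the paper}

Section~\ref{sec:mob} proves the classification and its two applications. Section~\ref{sec:dml}, which is independent of it, proves Proposition~\ref{prop:gcd} and Theorem~\ref{thm:dml}. We do not revisit \cite[Theorems 1.7 and 1.13]{YZ26}, on positive characteristic and on algebraic group actions, which are already short deductions from known results.

\section{Common Zeros for M\"obius Transformations}\label{sec:mob}

\subsection{On Question \ref{qu}}

We use the theorem of Siegel, Mahler and Lang on the unit equation \cite{La60}: \emph{in a finitely generated subring of $\C$, there are only finitely many $t$ such that $t$ and $1-t$ are both units.} We also use the standard fact that the integral closure of such a ring in its fraction field is again finitely generated.

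\begin{lem}\label{lem:two}
Let $R\subseteq\C$ be a finitely generated ring, and let $X_1,\dots,X_k\in\C(x)$ be not all constant. Suppose that $X_1(\lambda),\dots,X_k(\lambda)\in R$ for infinitely many $\lambda\in\C$. Then the field $\C(X_1,\dots,X_k)$ has a generator $F$ over $\C$ such that every $X_i$ lies in $\C[F,F^{-1}]$.
\end{lem}

\begin{proof}
By L\"uroth's theorem the field has a generator $F$. Regard the $X_i$ as functions of $F$, and let $S\subseteq\P^1$ be the set of all their poles. If $|S|\le2$, a M\"obius change of $F$ gives $S\subseteq\{0,\infty\}$, as required.

Otherwise we may assume $\{0,1,\infty\}\subseteq S$. The integral closure of $\C[X_1,\dots,X_k]$ in $\C(F)$ consists of the functions without poles outside $S$, so it contains $F$, $1/F$ and $1/(1-F)$. Choose an integral equation for each of these, and write $F$ as a rational expression in the $X_i$. Adjoin to $R$ the finitely many complex coefficients that occur, and replace $R$ by its integral closure in its fraction field.

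For all but finitely many of the given $\lambda$, the value $t=F(\lambda)$ lies in the fraction field of $R$, and $t$, $1/t$, $1/(1-t)$ are integral over $R$. Thus $t$ and $1-t$ are units of $R$. This leaves finitely many $t$, hence finitely many $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Since $c_1$ and $c_2$ are not iterates, each value of $m$ or of $n$ accounts for only finitely many $\lambda$. In particular $f$ and $g$ have infinite order. Discard the finitely many $\lambda$ fixed by $f$ or by $g$, and put
\[
X=\frac{u\circ c_1}{u},\qquad
Y=\begin{cases}(v\circ c_2)/v&\text{in case (1)},\\ v\circ c_2-v&\text{in case (2)}.\end{cases}
\]
Then \eqref{eq:system} says that $(X(\lambda),Y(\lambda))$ is $(\alpha^m,\delta^n)$ in case (1) and $(\alpha^m,n)$ in case (2). If $X$ were constant, it would equal some $\alpha^m$, giving $c_1=f^m$. So $X$ is non-constant, and likewise $Y$.

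(1) Apply Lemma~\ref{lem:two} to $X,1/X,Y,1/Y$ and $R=\Z[\alpha^{\pm1},\delta^{\pm1}]$. The units of $\C[F,F^{-1}]$ are monomials, so after scaling $F$ we have $X=\mu F^p$ and $Y=F^q$. The exponents are non-zero, and they are coprime because $\C(X,Y)=\C(F)$. Evaluating $X^q/Y^p$ at any remaining solution gives
\begin{equation}\label{eq:mu}
\mu^q=\alpha^{mq}/\delta^{np}.
\end{equation}

(2) Apply Lemma~\ref{lem:two} to $X,1/X,Y$ and $R=\Z[\alpha^{\pm1}]$. After scaling $F$ we have $X=F^d$ and $Y=B(F)$, with $B$ a non-constant Laurent polynomial. Replacing $F$ by $1/F$ if necessary, assume that $B$ has a term of positive degree. Put $\theta=\alpha^{d/|d|}$. The values $t=F(\lambda)$ at the solutions satisfy
\begin{equation}\label{eq:theta}
t^{|d|}=\theta^m,\qquad B(t)=n,
\end{equation}
with $m$ unbounded.

If $\theta$ were not an algebraic integer, then $\|\theta\|>1$ for some non-archimedean absolute value on $\Q(\theta)$; for transcendental $\theta$, take the one given by the degree. Extend it to $\C$. Then $\|t\|$, and hence $\|B(t)\|$, would be unbounded, whereas $\|n\|\le1$. So $\theta$ is an algebraic integer.

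Now $B$ takes algebraic values at infinitely many algebraic points, so its coefficients are algebraic. Finally, if $B$ also has a term of negative degree, the same argument applies to $1/\theta$, and $\alpha$ is a unit.
\end{proof}

Only the next proof uses a second result of \cite{La60}: an irreducible curve in $(\C^*)^2$ that contains infinitely many points of a finitely generated subgroup is a translate of a subtorus.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If $\alpha^N$ is an irrational real quadratic unit, with $N\ge1$, then $\alpha^m+\alpha^{-m}\in\N^+$ whenever $2N\mid m$. So Example~\ref{ex} works for $\alpha$.

Conversely, suppose that the $B$ constructed above has a term of negative degree. Then $\alpha$ is a unit of infinite order. Let $\sigma\in\Gal(\Qbar/\Q)$. By \eqref{eq:theta}, the points $(t,\sigma t)$ lie in a finitely generated group and on the curve $B(t_1)=B^\sigma(t_2)$. So infinitely many of them lie on a component $\{(\kappa w^i,\kappa'w^j):w\in\C^*\}$ with $\gcd(i,j)=1$. Comparing the exponents of largest absolute value in $B(\kappa w^i)=B^\sigma(\kappa'w^j)$ gives $|i|=|j|=1$.

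Hence, for a suitable sign, $(\sigma\alpha/\alpha^{\pm1})^m$ takes the same value for infinitely many $m$, so $\sigma\alpha/\alpha^{\pm1}$ is a root of unity. As $\alpha$ has finitely many conjugates, some power $\alpha^N$ with $N\geq1$ has all its conjugates in $\{\alpha^{N},\alpha^{-N}\}$. A unit of infinite order and of degree at most two is an irrational real quadratic unit.
\end{proof}

\subsection{Applications to the triple $\{f,g,c\}$}

When $c_1=c_2$, very few exponents can occur in Theorem~\ref{thm:class}(1).

\begin{lem}\label{lem:exp}
Let $u,v$ be automorphisms of $\P^1$, and let $c\in\C(x)$. Suppose that
\[
X:=\frac{u\circ c}{u}=\mu F^p,\qquad Y:=\frac{v\circ c}{v}=F^q,
\]
where $F\in\C(x)$ is non-constant, $\mu\in\C^*$, and $p,q$ are coprime non-zero integers.
\begin{enumerate}
\item If $U=u^{-1}\{0,\infty\}$ and $V=v^{-1}\{0,\infty\}$ are disjoint, then $|p|=|q|=1$.
\item If $u=x$ and $v=x-1$, then $p/q\in\{1,-1,2,1/2\}$.
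\item If $u=x$, $v=x-1$ and $c$ is a polynomial, then $p=-q=\pm1$ and $\mu=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $|q|\ge2$; the argument for $p$ is symmetric. Let $z\in\P^1$ be a zero or pole of $F$. It is a zero or pole of both $X$ and $Y$, so one of $z,c(z)$ lies in $U$ and the other in $V$. If $z\in V$ and $c(z)\in U$, then $Y$ has order $\pm1$ at $z$, contrary to $Y=F^q$. Thus $z\in U$ and $c(z)\in V$.

Since $F$ has both a zero and a pole, its zeros and poles are exactly the two points of $U$, and $c(U)\subseteq V$. Hence $u\circ c=\mu F^pu$ has no zero or pole, either on $U$ or off $U$. So $c$ is constant with value in $V$, which contradicts $v\circ c=F^qv$.

(2) From $c=xX=1+(x-1)Y$ we get $x(X-Y)=1-Y$. Hence $X\neq Y$, and
\[
x=\rho(F),\qquad\text{where }\ \rho(t)=\frac{1-t^q}{\mu t^p-t^q}.
\]
In particular $\rho$ has degree one. We may assume $p\ne q$. The equations
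\[
t^q=1,\qquad \mu t^p=1,\qquad \mu t^p=t^q
\]
have $|q|$, $|p|$ and $|p-q|$ roots in $\C^*$. A root of two of them is a root of all three, and there is at most one such root because $\gcd(p,q)=1$. The injective map $\rho$ sends the other roots to $0$, $1$ and $\infty$ respectively. Therefore $|p|,|q|,|p-q|\le2$, which gives the claim.

(3) If $\deg c\ge2$, then $X=c/x$ has a pole at $\infty$, while $X/Y=\mu F^{p-q}$ takes the value $1$ there. This forces $p=q$ and $\mu=1$, contrary to $X\ne Y$. So $\deg c\le1$, and $X$ and $Y$ have degree one, with poles at $0$ and $1$ respectively. Thus $|p|=|q|=1$, and $p=-q$ because the poles differ. It follows that $X(1)=Y(0)=0$. Hence $c=1-x$ and $\mu=XY=1$.
\end{proof}

We also need two relations among affine maps, both of which appear in \cite[\S2.2]{YZ26}.

\begin{lem}\label{lem:free}
Let $f=\alpha x+\beta$ and $g=\delta x+\gamma$ be compositionally independent. Then $\alpha^m\delta^n\ne1$ for all $m,n\in\N^+$. If $\delta=1$, then $\alpha$ is transcendental.
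\end{lem}

\begin{proof}
If $\alpha^m\delta^n=1$, then $f^m\circ g^n$ and $g^n\circ f^m$ are translations and commute, which is a non-trivial relation. If $\delta=1$, then
\[
g^{a_0}\circ f\circ g^{a_1}\circ\dots\circ f\circ g^{a_k}=f^k+\gamma\sum_{i=0}^k a_i\alpha^i .
\]
For $\alpha$ algebraic of degree $k$, two different tuples of positive integers give the same sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Independent maps are non-constant and have infinite order. If $f$ or $g$ has degree greater than one, the statement is \cite[Theorem 1]{HT17}, which \cite{YZ26} also quotes for this case. So let $f=\alpha x+\beta$ and $g=\delta x+\gamma$, and suppose that there are infinitely many $\lambda$.

If $\delta=1$, then $\alpha$ is transcendental by Lemma~\ref{lem:free}, contrary to Theorem~\ref{thm:class}(2). So $\delta\ne1$, and symmetrically $\alpha\neq1$. The finite fixed points of $f$ and $g$ differ, because the maps do not commute. Move them to $0$ and $1$ by an affine conjugation. Theorem~\ref{thm:class}(1) and Lemma~\ref{lem:exp}(3) give $\alpha^m\delta^n=1$ for some $m,n\in\N^+$, contrary to Lemma~\ref{lem:free}.
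\end{proof}

\begin{rmk}
Some Diophantine input is to be expected here. The maps $f=2x$ and $g=3x-2$ are independent, since their inverses send $(0,1)$ to disjoint subintervals. Take $c=x(kx+1-k)$ with $k\ne0$. Each solution of $3^n-2^m=k$ gives a solution $\lambda=(3^n-1)/k$. So Theorem~\ref{thm:poly} contains the finiteness theorem for this equation of Pillai, which is itself a unit equation.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Both maps have infinite order, and each $n$ accounts for at most two $\lambda$, because $f^n\ne g^n$. If $c=f^k$, every solution with $n\ne k$ is a fixed point of $f$, so there are only finitely many solutions. Hence $c$ is not an iterate of $f$, nor of $g$, and we may use Theorem~\ref{thm:class}.

If both maps are parabolic, their fixed points differ, since they do not commute. Moving these points to $\infty$ and $0$ gives (1) with $\alpha=\delta=1$.

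If exactly one map is parabolic, then \eqref{eq:theta} holds with $m=n$ for infinitely many $n$. The algebraic integer $\theta\ne0$ is not a root of unity, so by Kronecker's theorem $|\sigma\theta|>1$ for some $\sigma\in\Gal(\Qbar/\Q)$. Then $n=B^\sigma(\sigma t)$ grows exponentially in $n$, which is absurd.

If neither map is parabolic, then \eqref{eq:mu} holds with $m=n$ for infinitely many $n$. So $\alpha^q/\delta^p$ is a root of unity. There are two cases.

\textbf{Case I: no common fixed point.} Conjugate the maps to $\alpha x+\beta$ and $x/(\gamma x+\delta)$, where necessarily $\beta\gamma\ne0$, and use the coordinates of Remark~\ref{rmk:coord}. The sets $U$ and $V$ are the fixed point sets of $f$ and $g$, so Lemma~\ref{lem:exp}(1) gives (1).

\textbf{Case II: a common fixed point.} There is only one, as the maps do not commute. So we may take $f=\alpha x$ and $g=\delta(x-1)+1$. By Lemma~\ref{lem:exp}(2), one of $\alpha/\delta$, $\alpha\delta$, $\alpha/\delta^2$, $\alpha^2/\delta$ is a root of unity. Lemma~\ref{lem:free} excludes $\alpha\delta$. Also $\alpha\ne\delta$, since otherwise $f^n-g^n$ is the non-zero constant $\alpha^n-1$. This gives (2).
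\end{proof}

\section{The Dynamical Mordell--Lang Problem for Common Zeros}\label{sec:dml}

A subset of $\N$ is a finite union of arithmetic progressions exactly when it is \emph{eventually periodic}. Such sets are closed under Boolean operations and finite changes, so we may always take $n$ large. For a self-map $\phi$ of any set and points $y,z$ of that set,
\begin{equation}\label{eq:orbit}
\{n\in\N:\phi^n(y)=z\}\ \text{ is eventually periodic},
\end{equation}
since it has at most one element unless the orbit of $y$ is finite. The zero set of a complex linear recurrence sequence is also eventually periodic, by the Skolem--Mahler--Lech theorem \cite{Le53}.

\subsection{Preliminaries on greatest common divisors}

The following proof uses Skolem's $p$-adic interpolation.

\begin{proof}[Proof of Proposition~\ref{prop:gcd}]
If $\mathfrak k=0$, apply the Skolem--Mahler--Lech theorem. Otherwise put $M=d^n-r$ and $N=e^n-s$. The condition says that, for each of the finitely many primes $\mathfrak p\mid\mathfrak k$,
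\begin{equation}\label{eq:local}
|bM-aN|\le\varepsilon\max(|M|,|N|),
\end{equation}
where $|\cdot|$ is the $\mathfrak p$-adic absolute value and $\varepsilon=\max_{y\in\mathfrak k}|y|\in(0,1)$. It suffices to treat one $\mathfrak p$. Let $p$ be its residue characteristic.

Suppose first that $|d|=|e|=1$. Choose $k\geq1$ with $d^k$ and $e^k$ so close to $1$ that $d^{kw}$ and $e^{kw}$ are analytic functions of $w\in\Z_p$. On a residue class $n=i+kw$, the quantities $M$, $N$ and $bM-aN$ are then analytic in $w$. Near any $w_0\in\Z_p$, each has absolute value $C|w-w_0|^\nu$ for some $C\ge0$ and $\nu\ge0$. So the truth value of \eqref{eq:local} is constant on a small ball around $w_0$, except possibly at $w_0$. Finitely many such balls cover $\Z_p$, and each meets $\N$ in an arithmetic progression. This settles the case.

Now suppose, by symmetry, that $|d|<1$. We can arrange that $\max(|M|,|N|)\ge\kappa$ for some $\kappa>0$ and all large $n$. Indeed, if $r\ne0$, take $\kappa=|r|$. If $r=s=0$, the case $d=e=0$ is trivial. Otherwise divide $d$ and $e$ by whichever has the larger absolute value, which does not affect \eqref{eq:local}, and take $\kappa=1$.

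By the ultrametric inequality, \eqref{eq:local} now depends only on $d^n$ and $e^n$ modulo the ideal $\{y:|y|<\varepsilon\kappa\}$ of $\mathcal O_{\mathfrak p}$. The quotient ring is finite, so these residues are eventually periodic.
\end{proof}

The link with power maps is the one found in \cite[\S4.1]{YZ26}.

\begin{cor}\label{cor:power}
Let $d,e\ge2$ and $r,s$ be integers with $|r|=|s|$, and let $\xi,\xi'$ be roots of unity. The set of $n$ for which the system $z^{d^n-r}=\xi$, $z^{e^n-s}=\xi'$ has a solution $z\in\C^*$ is eventually periodic.
\end{cor}

\begin{proof}
Write $\xi=\omega^a$ and $\xi'=\omega^b$, with $\omega$ of order $k$. For large $n$ put $M=d^n-r$, $N=e^n-s$ and $G=\gcd(M,N)$. The image of $z\mapsto(z^M,z^N)$ is the subtorus $t_1^{N/G}=t_2^{M/G}$. It contains $(\xi,\xi')$ exactly when $kG\mid bM-aN$. Apply Proposition~\ref{prop:gcd}.
\end{proof}

\subsection{The case of polynomials $f$, $g$ and $c$}

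Write $\Prep(f)\subseteq\C$ for the set of preperiodic points of $f$. Put $\pi(z)=z+1/z$, and define $T_k$ by $T_k(\pi(z))=\pi(z^k)$. We quote three published results, versions of which also underlie \cite[\S4.2]{YZ26}.

\begin{enumerate}
\item[(A)] Let $f,g,c\in\C[x]$ with $\deg f\ge2$ and $\deg g\ge1$. Suppose that infinitely many $\lambda$ satisfy $f^n(\lambda)=g^n(\lambda)=c(\lambda)$ for some $n\geq 1$ with $f^n\ne c$ and $g^n\ne c$. Then $\deg g\ge2$ and $\Prep(f)=\Prep(g)$. See \cite[Proposition 9 and the proof of Proposition 8]{HT17}, and also \cite[\S3.1]{Zh26}.

\item[(B)] Up to a common affine conjugation, the polynomials of degree at least two with a given Julia set form one of the following families \cite{SS95,Be90}:
\begin{itemize}
\item the maps $\sigma x^k$ with $|\sigma|=1$ (the \emph{power case});
\item the maps $\pm T_k$ (the \emph{Chebyshev case});
\item the maps $\sigma h^k$ with $\sigma\in\Sigma$, where $\Sigma$ is a finite group of roots of unity and $h$ is a polynomial with $h(\sigma x)=\sigma^{\deg h}h(x)$ for all $\sigma\in\Sigma$ (the \emph{general case}).
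\end{itemize}

\item[(C)] If $f\in\C[x]$ has degree at least two, an irreducible curve in $\C^2$ that contains infinitely many points of $\Prep(f)\times\Prep(f)$ is preperiodic under $(f,f)$ \cite{GNY19}. For power and Chebyshev maps, this is the classical theorem on torsion points of curves in $(\C^*)^2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dml}]
\textbf{Step 1: reduction to a common Julia set.}
Suppose that $f$ and $g$ are linear. By Chevalley's theorem, the condition $n\in E$ is a fixed Boolean combination of polynomial equations in the coefficients of $f^n$ and $g^n$. These coefficients are linear recurrence sequences, so the Skolem--Mahler--Lech theorem applies.

Now let $\deg f\ge2$. The $n$ with $g^n=c$ form an eventually periodic set, and the large ones lie in $E$. If the other large $n$ yield only finitely many $\lambda$ in total, we are done by \eqref{eq:orbit}. So, by (A) and symmetry, we may assume that infinitely many $\lambda$ occur with $n\ge1$, that
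\[
2\le d:=\deg f\le e:=\deg g,
\]
and that $P:=\Prep(f)=\Prep(g)$.

The set $P$ is infinite and bounded. Hence, for any polynomial $\phi$ of degree at least two with $\phi^{-1}(P)=P$, the closure $\overline P$ contains the Julia set of $\phi$ and lies in its filled Julia set. That Julia set is therefore the boundary $J$ of the unbounded component of $\C\setminus\overline P$. In particular, $f$ and $g$ both have Julia set $J$.

\textbf{Step 2: normal forms.}
By (B), we may write $f=\sigma_1f_0$ and $g=\sigma_2g_0$, where
\[
(f_0,g_0)=(x^d,x^e),\quad (T_d,T_e)\quad\text{or}\quad(h^k,h^l).
\]
In the Chebyshev case put $\Sigma=\{\pm1\}$. In the power case rotate so that $\sigma_1=1$. Then $\sigma_2=g(1)\in P$ is a root of unity, and we let $\Sigma$ be the group it generates. In all cases $f_0$ and $g_0$ commute, and
\begin{equation}\label{eq:sym}
f_0(\sigma x)=\sigma^df_0(x),\qquad g_0(\sigma x)=\sigma^eg_0(x)\qquad(\sigma\in\Sigma).
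\end{equation}
Thus $f^n=\zeta_nf_0^n$ and $g^n=\eta_ng_0^n$, with $\zeta_{n+1}=\sigma_1\zeta_n^d$ and $\eta_{n+1}=\sigma_2\eta_n^e$. These sequences in $\Sigma$ are eventually periodic. So it suffices to show, for fixed $\zeta,\eta\in\Sigma$, that
\begin{equation}\label{eq:fixed}
\zeta f_0^n(x)=\eta g_0^n(x)=c(x)
\end{equation}
is solvable for an eventually periodic set of $n$.

Suppose $d=e$, so that $f_0=g_0$. If $\zeta=\eta$ or $c=0$, then \eqref{eq:fixed} is solvable for all large $n$. Otherwise every solution is one of the finitely many zeros of $c$, and \eqref{eq:orbit} applies. From now on $d<e$.

\textbf{Step 3: the shape of $c$.}
For $n\ge1$, the set $\{x:f_0^n(x)\in\Sigma\, g_0^n(x)\}$ is finite, since $d\neq e$. By \eqref{eq:sym} and commutativity it is stable under $\Sigma$ and $f_0$, hence under $f$. So every solution of $f^n(\lambda)=g^n(\lambda)=c(\lambda)$ has $\lambda\in P$ and $c(\lambda)\in P$. In particular, if $c$ is constant, then $c\in P$.

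Suppose that $c$ is non-constant. By (C), its graph has only finitely many images under the iterates of $(f,f)$, and each image has finite fibres over both axes. So if one of $x$ and $c(x)$ has finite orbit under $f$, so does the other. That is, $c^{-1}(P)=P$. By Step 1, $c\circ f$ has Julia set $J$, so it lies in the same family (B) as $f$. Cancelling $f$ on the right gives, in the three cases,
\[
c=\sigma x^j\quad(j\ge1),\qquad c=\pm T_j\quad(j\ge1),\qquad c=\sigma h^j\quad(j\ge0,\ \sigma\in\Sigma).
\]

\textbf{Step 4: the general case.}
If $c$ is constant, then, as $h^{kn}$ is surjective, \eqref{eq:fixed} is solvable exactly when $h^{(l-k)n}(c/\zeta)=c/\eta$. Apply \eqref{eq:orbit}.

Let $c=\sigma h^j$. If $h(0)=0$, then $x=0$ is always a solution. If $h(0)\ne0$, then evaluating $h(\tau x)=\tau^{\deg h}h(x)$ at $0$ shows that $h(\tau x)=h(x)$ for all $\tau\in\Sigma$. For large $n$, the surjective substitution $y=c(x)$ therefore turns \eqref{eq:fixed} into
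\[
h^a(y)=y/\zeta,\qquad h^b(y)=y/\eta,
\]
where $a=kn-j\ge1$ and $b=ln-j\geq1$. If $\zeta=\eta$, then $y=\zeta w$ is a solution for any fixed point $w\in\C$ of $h$. If $\zeta\ne\eta$, a solution has $h^{a+b}(y)$ equal to both $y/\zeta$ and $y/\eta$, so $y=0$. Then $x$ is one of the finitely many zeros of $c$, and \eqref{eq:orbit} applies.

\textbf{Step 5: the power and Chebyshev cases.}
In the power case, either $c(0)=0$ and $x=0$ is always a solution, or $c$ is a constant root of unity and Corollary~\ref{cor:power} applies with $r=s=0$.

In the Chebyshev case, $P$ is the image under $\pi$ of the roots of unity. So, whether or not $c$ is constant, $c(\pi(z))=\pi(\omega z^j)$ for a root of unity $\omega$ and some $j\ge0$. With $x=\pi(z)$, the system \eqref{eq:fixed} becomes
\[
\zeta z^{d^n}=(\omega z^j)^{\pm1},\qquad \eta z^{e^n}=(\omega z^j)^{\pm1},
\]
with independent signs. Corollary~\ref{cor:power} applies to each of these four systems, and the union of the four resulting sets is eventually periodic.
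\end{proof}

\end{document}
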